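\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\bth}{\boldsymbol{\theta}^*}
\newcommand{\mst}{\mathscr{M}^{\bth}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\weakc}{\stackrel{\mathrm{d}}{\longrightarrow}}

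\begin{document}

\title[The heavy-tailed MST: a short proof]{The scaling limit of the minimal spanning tree in the heavy-tailed regime: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhamidi and Sen proved that the minimal spanning tree (MST) of a supercritical rank-one random graph with degree exponent $\tau\in(3,4)$, with distances divided by $n^{(\tau-3)/(\tau-1)}$, converges to a compact real tree. The points of this tree have degree $1$, $2$ or $\infty$, its leaves and its hubs are dense, and its Minkowski dimension is $(\tau-1)/(\tau-3)$.

We give a short and self-contained proof of the whole theorem. The limit is obtained directly, as the completion of the set of vertices of large weight, from an exact formula for the law of the subtree that these vertices span. The scaling limit of the critical random graph is not used, and neither are height bounds for branching processes or bounds on the surplus. The proof needs no lower bound on the smallest vertex weight, and it also covers barely supercritical graphs.
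\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a finite connected graph whose edges carry distinct real weights. Its minimal spanning tree (MST) is the spanning tree of least total weight. When the graph and the weights are random, the MST with its graph distance is a random metric space, and one may ask what this space looks like on large scales.

The question comes from the physics of disordered networks. Under strong disorder, the best route between two vertices minimizes its largest edge weight, and so it follows the MST. For a random graph with $n$ vertices and degree exponent $\tau$, Braunstein et al.\ \cite{BBCHS} predicted that such routes have length of order $n^{1/3}$ if $\tau>4$, and of order $n^{(\tau-3)/(\tau-1)}$ if $3<\tau<4$.

For the complete graph, the order $n^{1/3}$ of the diameter was found in \cite{ABR} and the scaling limit in \cite{ABGM}. The same limit appears for random $3$-regular graphs \cite{AS}, and it was constructed from Brownian motion in \cite{BM2}. In the regime $3<\tau<4$, the scaling limit and its basic properties were established by Bhamidi and Sen \cite{BS}. To our knowledge, theirs is the only proof so far.

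That proof passes through the critical window. It starts from the scaling limit of the critical components \cite{BHS}, which is built from tilted inhomogeneous continuum random trees, and applies the cycle-breaking theory of \cite{ABGM} to it. The resulting tree is then compared with the full MST. The comparison uses height bounds for branching processes \cite{A-short}, a concentration inequality for suprema, surplus bounds obtained from tilted $\mathbf{p}$-trees, and a separate analysis of a variant of Prim's algorithm in the strictly supercritical phase.

The aim of this paper is to prove the same theorem without any of these tools. The argument rests on two observations.
\begin{enumerate}[\upshape (1)]
\item The probability that the $k$ heaviest vertices span a subtree of the MST with a given shape and given branch lengths can be written down exactly. The random graph enters this formula only through the times at which pairs of vertices become connected. Passing to the limit requires only the convergence of finitely many such times.
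\item Any path can be cut into pieces that end at heavy vertices and avoid still heavier ones. A first moment bound is accurate enough for each piece. This controls all self-avoiding paths at once, so cycles need no separate treatment.
\end{enumerate}
The first observation gives convergence of the distances between heavy vertices. The second is the main step in showing that these vertices are nearly dense in the MST. Only the standard facts recalled in Sections~\ref{sec:defn} and~\ref{sec:model} and textbook probability are used without proof. The ideas that we take from earlier work are identified in Section~\ref{sec:strategy} and where they occur.

\subsection{Organization of the paper}
Sections~\ref{sec:graphs} and~\ref{sec:res} contain the model and the theorem. Section~\ref{sec:defn} collects preliminaries, and Section~\ref{sec:model} replaces the model by a Poissonian one. In Section~\ref{sec:net} we show that every point of the MST is close to a heavy vertex, and in Section~\ref{sec:fdd} that the distances between heavy vertices converge. The theorem is deduced in Section~\ref{sec:proof}, and Section~\ref{sec:disc} discusses the scope of the method. A known combinatorial lemma is reproved in Appendix~\ref{sec:app}.

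\section{Random graph models}\label{sec:graphs}

Fix $\tau\in(3,4)$ and put
\[
\alpha:=\frac{1}{\tau-1}\in\Big(\frac13,\frac12\Big),\qquad \eta:=\frac{\tau-3}{\tau-1}=1-2\alpha .
\]
For each $n\ge 2$, the vertices in $[n]=\{1,\dots,n\}$ have weights $w_1\ge\dots\ge w_n>0$, which depend on $n$. Let $L_n:=\sum_i w_i$ and $\nu_n:=\sum_i w_i^2/L_n$. In the random graph $\bG_n$, each pair $\{i,j\}$ is an edge independently with probability $1-\exp(-w_iw_j/L_n)$. The graph $\overline{\bG}_n$ is defined in the same way with the probabilities $(w_iw_j/L_n)\wedge1$.

\begin{ass}\label{ass}
The weights satisfy the following.
\begin{enumerate}[\upshape (i)]
\item $n^{\eta}(\nu_n-1)\to\infty$.
\item For each $i\ge1$, $\ w_i\, n^{-\alpha}\big(n/\sum_j w_j^2\big)^{1/2}$ converges to a limit $\theta_i^*>0$.
\item There are $A_1,A_2\in(0,\infty)$ with $A_1(n/i)^{\alpha}\le w_i\le A_2(n/i)^{\alpha}$ whenever $1\le i\le n/2$.
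\end{enumerate}
\end{ass}

This is weaker than the assumption of \cite{BS}. There, (i) is replaced by $\liminf\nu_n>1$, and it is also required that $w_n\ge A_1(\log n)^{3/2}n^{-\eta/4}$.

\begin{defn}[Minimal spanning tree]
Give the edges of $\bG_n$ i.i.d.\ uniform weights in $[0,1]$. We write $\bM^n$ for the MST of the component of the vertex $1$, called the giant component in \cite{BS}. The tree $\overline{\bM}^n$ is obtained from $\overline{\bG}_n$ in the same way.
\end{defn}

We regard a finite tree as a metric space in which each edge is a segment of length one. For a metric space $X$, we write $a\cdot X$ for $X$ with all distances multiplied by $a$.

\section{Main result}\label{sec:res}

Let $\cN(X,r)$ be the least number of closed balls of radius $r$ that cover a compact metric space $X$. The Minkowski dimension of $X$ is the limit of $\log\cN(X,r)/\log(1/r)$ as $r\downarrow0$, when it exists. The degree of a point $x$ in an $\bR$-tree $X$ is the number of components of $X\setminus\{x\}$. Points of degree $1$ are leaves, and points of infinite degree are hubs.

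\begin{thm}\label{thm:main}
Suppose that Assumption~\ref{ass} holds. There is a random compact $\bR$-tree $\mst$, with law determined by $\bth=(\theta_i^*;\,i\ge1)$, such that
\[
n^{-\eta}\cdot\bM^n\weakc\mst\qquad\text{and}\qquad n^{-\eta}\cdot\overline{\bM}^n\weakc\mst
\]
in the Gromov-Hausdorff topology. Almost surely,
\begin{enumerate}[\upshape (a)]
\item every point of $\mst$ has degree $1$, $2$ or $\infty$;
\item the leaves are dense in $\mst$, and so are the hubs;
\item the Minkowski dimension of $\mst$ is $1/\eta=(\tau-1)/(\tau-3)$.
\end{enumerate}
\end{thm}

Under the stronger assumption described above, this is \cite[Theorem 3.1]{BS}.

\section{Definitions and preliminary results}\label{sec:defn}

\subsection{Notation}
The letters $C,c$ denote positive constants that depend only on $\tau,A_1,A_2$ and may vary between occurrences. Any further dependence is shown by subscripts. We write $a\asymp b$ if $ca\le b\le Ca$. Paths are always self-avoiding, and $\LP(G)$ is the largest number of vertices on a path in $G$. The graph $G\setminus A$ is obtained by deleting the vertices in $A$.

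Suppressing the dependence on $n$, we set
\[
N:=n^{\eta},\qquad \theta_i:=w_i\Big(N\Big/\sum_j w_j^2\Big)^{1/2},\qquad S(A):=\sum_{i\in A}\theta_i^2 ,
\]
so that $S([n])=N$. Assumption~\ref{ass}\,(iii) and monotonicity give $w_i\le C(n/i)^\alpha$ for all $i\le n$. Hence $L_n\asymp\sum_jw_j^2\asymp n$, so $\nu_n\le C$ and
\begin{equation}\label{eq:theta}
\theta_i\to\theta_i^*,\qquad \theta_i\le Ci^{-\alpha}\ \ (i\le n),\qquad \theta_i\ge ci^{-\alpha}\ \ (i\le n/2).
\end{equation}
It follows that, for $1\le k\le n$,
\begin{equation}\label{eq:sums}
\sum_{i\le k}\theta_i\le Ck^{1-\alpha},\qquad S([k])\asymp k^{\eta},\qquad \sum_{i>k}\theta_i^3\le Ck^{1-3\alpha}.
\end{equation}
Note that $1-3\alpha<0$. In particular, $\sum_i\theta_i^3$ and $\sum_i\theta_i^4$ are at most $C$.

\subsection{$\bR$-trees and convergence of metric spaces}\label{sec:trees}
An $\bR$-tree is a geodesic metric space with no embedded cycle. In an $\bR$-tree $X$, the components of $X\setminus\{x\}$ are open, and $y,z\ne x$ lie in different components if and only if $d(y,z)=d(y,x)+d(x,z)$. Any three points have a median, which is the unique point lying on all three geodesics between them. A compact Gromov-Hausdorff (GH) limit of compact $\bR$-trees is an $\bR$-tree \cite[Lemma 2.1]{EPW}.

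We will use the following criterion for random elements of a separable metric space \cite[Theorem 3.2]{Bill}. Suppose that $X_{n,k}\weakc X_k'$ as $n\to\infty$, that $X_k'\weakc X$ as $k\to\infty$, and that $\lim_k\limsup_n\pr(\mathrm{dist}(X_{n,k},X_n)>\eps)=0$ for all $\eps>0$. Then $X_n\weakc X$.

\subsection{Some properties of MSTs}
Let $G$ be a connected multigraph on a finite vertex set, with distinct edge weights. By Kruskal's algorithm, an edge belongs to the MST if and only if its endpoints are not joined by a path of lighter edges. For $x\ne y$, let $\Lambda_{xy}$ be the least $\lambda$ such that $x$ and $y$ are joined by a path with all weights at most $\lambda$. Kruskal's algorithm also shows the following.

\begin{obs}\label{obs}
The largest weight on the MST path from $x$ to $y$ is $\Lambda_{xy}$.
\end{obs}

The next lemma says when a tree that is added to $G$ ends up in the MST. A criterion of this kind is used in \cite{Mak} for trees of fixed size in the complete graph.

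\begin{lem}\label{lem:insert}
Let $H$ be a tree made of new weighted edges between vertices of $G$, all weights in $G\cup H$ being distinct. Let $R(x,y)$ be the largest weight on the path in $H$ from $x$ to $y$. Then $H$ is contained in the MST of $G\cup H$ if and only if $R(x,y)<\Lambda_{xy}$ for all vertices $x\neq y$ of $H$. Here $\Lambda$ is computed in $G$.
\end{lem}

\begin{proof}
If $\Lambda_{xy}<R(x,y)$, then the endpoints of the edge attaining $R(x,y)$ are joined by lighter edges, by way of $x$ and $y$. So that edge is not in the MST.

Conversely, assume all the inequalities, and suppose that the endpoints of an edge $e$ of $H$ are joined by a path of lighter edges. Each maximal run of edges of $G$ on this path links two vertices of $H$. Replace the run by the path in $H$ between them, whose edges are also lighter than $e$. This produces a walk in $H$ that joins the endpoints of $e$ without using $e$, which is impossible in a tree.
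\end{proof}

\section{A Poissonian model}\label{sec:model}

For each pair $\{i,j\}\subseteq[n]$, let edges between $i$ and $j$ arrive at the times of an independent Poisson process of rate $\theta_i\theta_j$. The components then evolve as the multiplicative coalescent \cite{Aldous}. We give an edge arriving at time $t$ the weight $N-1/t$, and call this its \emph{level}. For $\lambda<N$, let $G(\lambda)$ be the multigraph of the edges of level at most $\lambda$. These are the edges that arrive by time
\[
t_\lambda:=\frac1{N-\lambda}.
\]
Let $\cC(\lambda)$ be the vertex set of the component of $1$ in $G(\lambda)$. Let $F$ be the MST on $[n]$ formed from all the edges; only the first edge on each pair matters. From now on, $\Lambda_{ij}$ is the level at which $i$ and $j$ become connected, and $\Lambda_{ii}:=-\infty$.

Put $\lmax:=N(1-1/\nu_n)$. By Assumption~\ref{ass}\,(i) and the bound $\nu_n\le C$,
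\begin{equation}\label{eq:lmax}
\lmax\to\infty\qquad\text{and}\qquad N-\lmax\ge cN .
\end{equation}
Let $M^n$ be the restriction of $F$ to $\cC(\lmax)$. It is the MST of the component of $1$ in $G(\lmax)$. The next lemma, a case of asymptotic equivalence as in \cite{Janson}, reduces Theorem~\ref{thm:main} to the same statement for $M^n$.

\begin{lem}\label{lem:couple}
Each of $\bM^n$ and $\overline{\bM}^n$ can be coupled with $M^n$ so that the two trees are equal with probability tending to one.
\end{lem}

\begin{proof}
Fix a pair $\{i,j\}$ and let $a=w_iw_j/L_n=\theta_i\theta_jt_{\lmax}\le C\theta_i\theta_j/N$. In $\bG_n$ and $\overline{\bG}_n$, record the weight of the edge $\{i,j\}$. In $G(\lmax)$, record the first arrival time on $\{i,j\}$ divided by $t_{\lmax}$. Record $\infty$ if there is no edge. The three trees are the same function of these records, which are independent over pairs.

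The three laws have densities $1-e^{-a}$, $a$ and $ae^{-ax}$ on $[0,1]$, all equal to $a+O(a^2)$, and atoms of size $1-a+O(a^2)$ at $\infty$. So the squared Hellinger distance $\int(\sqrt{dP}-\sqrt{dQ})^2$ between any two of them is $O(a^3)$. This quantity is subadditive under products, and it bounds the square of the total variation distance. Its sum over all pairs is at most $CN^{-3}(\sum_i\theta_i^3)^2\to0$.
\end{proof}

We will use the Mecke formula \cite[Theorem 4.4]{LP}: for a Poisson process $\mathcal P$ with diffuse $\sigma$-finite intensity $\mu$ and measurable $f\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{\substack{z_1,\dots,z_m\in\mathcal P\\ \text{distinct}}}f(z_1,\dots,z_m;\mathcal P)=\int\E f\big(z_1,\dots,z_m;\mathcal P\cup\{z_1,\dots,z_m\}\big)\,\mu^{\otimes m}(dz).
\end{equation}
Its first consequence is the familiar path counting bound.

\begin{lem}\label{lem:count}
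Let $i,j\in[n]$ and $\lambda<N$. If $i=j$, a path from $i$ to $j$ means a cycle through $i$, possibly of length two.
\begin{enumerate}[\upshape (a)]
\item Let $A\subseteq[n]$ satisfy $S(A)\ge\lambda+g$ with $g>0$, and let $r\ge0$ be an integer. The expected number of paths in $G(\lambda)$ from $i$ to $j$ with more than $r$ edges and no interior vertex in $A$ is at most $\theta_i\theta_j\,g^{-1}\exp(-grt_\lambda)$.
\item Let $0\le\lambda\le N/2$ and $\ell>0$. The expected number of paths in $G(\lambda)$ from $i$ to $j$ with at most $\ell N$ edges is at most $2\theta_i\theta_j\,\ell e^{2\lambda\ell}$. For tuples of edge-disjoint paths, these bounds multiply.
\end{enumerate}
\end{lem}

\begin{proof}
Sum over the interior vertices. By \eqref{eq:mecke}, the expected number of paths with $m$ edges and no interior vertex in $A$ is at most
\[
\theta_i\theta_j\,t_\lambda^m\,(N-S(A))^{m-1}=\theta_i\theta_j\,t_\lambda\big(1-(S(A)-\lambda)t_\lambda\big)^{m-1},
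\]
and these bounds multiply for edge-disjoint paths. For (a), sum over $m>r$. For (b), take $A=\emptyset$, use $t_\lambda\le2/N$, and sum over $m\le\ell N$.
\end{proof}

\section{Relating the MST with the vertices of large weight}\label{sec:net}

This section shows that a long path in $M^n$ must visit one of the first few vertices.

\begin{thm}\label{thm:net}
For all sufficiently large $k$,
\[
\limsup_{n\to\infty}\,\pr\big(\LP(M^n\setminus[k])>CNk^{-\eta}\log k\big)\le Ck^{-\eta}.
\]
\end{thm}

It will follow from two propositions.

\begin{prop}\label{prop:giant}
There are constants $\delta\in(0,1/4]$ and $\lambda_*\ge2/\delta$ such that, for $\lambda_*\le\lambda\le\lmax$ and $j\in[n]$,
\begin{gather}
\pr\big(S(\cC(\lambda))<(1+\delta)^2\lambda\big)\le C/\lambda,\label{eq:giant}\\
\pr\big(j\notin\cC(\lambda)\big)\le C/\lambda+\exp\big(-c\,\theta_j\lambda^{\alpha/\eta}\big).\label{eq:member}
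\end{gather}
\end{prop}

\begin{prop}\label{prop:lp}
With these constants, let $\lambda\ge\lambda_*$, and let $A\subseteq[n]$ be a deterministic set with $S(A)\ge(1+\delta)\lambda$. Then
\[
\pr\big(\LP(G(\lambda)\setminus A)>CN\lambda^{-1}\log\lambda\big)\le C/\lambda .
\]
\end{prop}

\subsection{The general strategy}\label{sec:strategy}
Lemma~\ref{lem:count}\,(a) shows that $G(\lambda)\setminus A$ is subcritical once $S(A)>\lambda$. We will take $A=[k]$ at one initial level, and then $A=\cC(\lambda)$ along a geometric sequence of levels. This way of scanning the graph process goes back to \cite{Luczak}, and was applied to the MST in \cite{ABR,BS}. Deleting heavy vertices to gain subcriticality is a device from \cite{BHS,BDHS}. Proposition~\ref{prop:giant} is a version of the estimates in \cite[Section 6.3]{BS}, and the comparison of $\psi$ with $\varphi$ in its proof is taken from there.

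Two things make the present route shorter. First, we prove Proposition~\ref{prop:giant} all the way up to $\lmax$, using second moments only, so the strictly supercritical phase needs no argument of its own. Second, Proposition~\ref{prop:lp} bounds the longest path directly, where \cite{BS} bounds the diameter and the surplus. Counting all paths at once would give $\log n$ in place of $\log\lambda$. Cutting them at heavy vertices avoids this loss.

\subsection{A queueing process}\label{sec:queue}
Let $\xi_1,\dots,\xi_n$ be independent exponential variables with rates $\theta_1,\dots,\theta_n$. For $t\ge0$, consider a queue with one server, in which customer $j$ arrives at time $\xi_j$ and needs service of duration $t\theta_j$. Put two customers in the same block of a partition $\Pi(t)$ if the server accumulates no idle time between their arrivals.

\begin{lem}\label{lem:queue}
The process $(\Pi(t_\lambda);\,\lambda<N)$ has the same law as the process of partitions of $[n]$ into the components of $G(\lambda)$.
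\end{lem}

This is Limic's simultaneous breadth-first walk \cite{Limic}, which builds on work of Armend\'ariz and Uribe Bravo. See \cite{BM1,MR} for related encodings and \cite{BDW} for the queueing viewpoint. We need the statement for labeled partitions, so we include a proof in Appendix~\ref{sec:app}. Whenever only the laws of $(\Lambda_{ij})$ and $\cC(\lambda)$ matter, we realize them through the queue.

Define
\begin{equation}\label{eq:Y}
Y(s):=\sum_j\theta_j\big(\ind\{\xi_j\le s\}-\theta_js\big),\qquad s\ge0 .
\end{equation}
For $t=t_\lambda$, the work brought in by time $s$, minus $s$, equals $t_\lambda(Y(s)+\lambda s)$. The accumulated idle time is minus the running infimum of this process. Thus, if $\xi_i<\xi_j$,
\begin{equation}\label{eq:Delta}
\Lambda_{ij}\le\lambda\iff\Delta_{ij}(\lambda):=\inf_{\xi_i\le s\le\xi_j}\big(Y(s)+\lambda s\big)-\inf_{0\le s\le\xi_i}\big(Y(s)+\lambda s\big)\ge0 .
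\end{equation}
We will also use the decomposition $Y(s)=W(s)-s\Phi(s)$, where
\begin{equation}\label{eq:W}
W(s):=\sum_j\theta_j\big(\ind\{\xi_j\le s\}-\theta_j(s\wedge\xi_j)\big),\qquad \Phi(s):=\sum_j\theta_j^2\,(1-\xi_j/s)^+ .
\end{equation}
The process $\Phi$ is nondecreasing. The process $W$ is a martingale, and
\[
\E W(s)^2=\sum_j\theta_j^2\,\pr(\xi_j\le s)\le s\sum_j\theta_j^3\le Cs .
\]

\subsection{The component of the vertex $1$ in $G(\lambda)$}

\begin{proof}[Proof of Proposition~\ref{prop:giant}]
Let $\Psi(s):=\sum_j\theta_j^2\ind\{\xi_j\le s\}$, $\psi:=\E\Psi$ and $\varphi:=\E\Phi$. The function $\varphi$ increases continuously from $0$ to $N$. Define $u$ by $\varphi(u)=(1-2\delta)\lambda$, where $\delta\le1/4$ will be chosen below. Until then, the constants do not depend on $\delta$.

We first locate $u$. Since $\varphi(1)\le C$, we have $u\ge1$ if $\lambda_*$ is large. Splitting the sum at $j=\lceil u^{1/\alpha}\rceil$ and using \eqref{eq:sums},
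\begin{equation}\label{eq:ulow}
\lambda/2\le\varphi(u)\le\psi(u)\le\sum_j\theta_j^2\,(1\wedge\theta_ju)\le Cu^{\eta/\alpha}.
\end{equation}
So $u\ge c\lambda^{\alpha/\eta}$. On the other hand, by \eqref{eq:lmax},
\[
cn^{1-2\alpha}\le N-\varphi(u)=\sum_j\theta_j^2\,\E\big[1\wedge(\xi_j/u)\big]\le\frac1u\sum_j\theta_j\le\frac{Cn^{1-\alpha}}{u}.
\]
So $u\le Cn^\alpha$. By \eqref{eq:theta}, and because $u$ is large, at least $cu^{1/\alpha}$ indices $j$ therefore satisfy $\theta_j\ge1/u$. Each of them contributes at least
\[
\theta_j^2\,u^{-1}\,\E[\xi_j;\,\xi_j\le1/\theta_j]=(1-2/e)\,\theta_j/u\ge cu^{-2}
\]
to the sum $\psi(u)-\varphi(u)=\sum_j\theta_j^2u^{-1}\E[\xi_j;\,\xi_j\le u]$. As $1/\alpha-2=\eta/\alpha$, comparison with \eqref{eq:ulow} gives $\psi(u)\ge(1+c_0)\varphi(u)$ for a constant $c_0>0$. Now fix $\delta$ so small that $(1+c_0)(1-2\delta)\ge(1+\delta)^2+\delta$.

If $\lambda_*$ is large, each of the following events fails with probability at most $C/\lambda$.
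\begin{enumerate}[\upshape (i)]
\item $\Phi(u)\le(1-\delta)\lambda$ and $\Psi(u)-\Psi(1/\lambda)\ge(1+\delta)^2\lambda$. This is Chebyshev's inequality, since $\psi(1/\lambda)\le C/\lambda$ and both variances are at most $\sum_j\theta_j^4\le C$.
\item $|W(s)|\le\delta\lambda s$ for all $s\ge1/\lambda$. By Doob's inequality, the probability of a failure in $[2^h/\lambda,2^{h+1}/\lambda]$ is at most $C2^{-h}/\lambda$, and we sum over $h\ge0$.
\item $\xi_1\in[1/\lambda,u]$. Indeed, $\theta_1\ge c$, and for every $j$,
\begin{equation}\label{eq:window}
\pr\big(\xi_j\notin[1/\lambda,u]\big)\le\theta_j/\lambda+\exp\big(-c\,\theta_j\lambda^{\alpha/\eta}\big).
\end{equation}
\end{enumerate}
On these events, for $s\in[1/\lambda,u]$,
\[
Y(s)+\lambda s=W(s)+s(\lambda-\Phi(s))\ge0=Y(0).
\]
By \eqref{eq:Delta}, all customers arriving in $[1/\lambda,u]$ lie in one block, and by (iii) this block is $\cC(\lambda)$. Now (i) gives \eqref{eq:giant}, and \eqref{eq:window} gives \eqref{eq:member}.
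\end{proof}

\subsection{Long paths in a subcritical graph}

\begin{proof}[Proof of Proposition~\ref{prop:lp}]
Let $g_h:=2^h\delta\lambda$ and $k_0:=0$. For $h\ge1$, let $k_h$ be the least $k$ with $S([k])\ge\lambda+g_h$, or $n$ if there is none. By \eqref{eq:sums}, $k_h\le Cg_h^{1/\eta}$. Below, $h$ ranges over the indices with $k_h<n$. For these we have $S(A\cup[k_h])\ge\lambda+g_h$, and in particular $2\le g_h\le N$.

Call a path in $G(\lambda)\setminus A$ an \emph{$h$-link} if both its endpoints are in $[k_{h+1}]$ and none of its interior vertices is in $[k_h]$. Let
\[
r_h:=\Big\lceil\frac{2N\log g_h}{\eta\, g_h}\Big\rceil\le\frac{CN\log g_h}{g_h}.
\]
By Lemma~\ref{lem:count}\,(a) and the bound $t_\lambda\ge1/N$, the expected number of $h$-links with more than $r_h$ edges is at most
\[
Ck_{h+1}^2\,g_h^{-1}\,g_h^{-2/\eta}\le C/g_h .
\]
So, outside an event of probability $C/\lambda$, every $h$-link has at most $r_h$ edges, for every $h$.

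Now let $P$ be any path in $G(\lambda)\setminus A$. Let $P_h$ be the part of $P$ between its first and last visits to $[k_h]$, which is empty if there is no visit. These subpaths increase from $P_0=\emptyset$ to $P$. If $P_h$ is empty, then $P_{h+1}$ is empty, a single vertex, or an $h$-link. Otherwise $P_{h+1}$ extends $P_h$ by at most one $h$-link at each end. Thus the number of vertices of $P$ is at most $1+2\sum_hr_h\le CN\lambda^{-1}\log\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:net}}
Let $\lambda_0:=S([k])/2\asymp k^\eta$. If $k$ is large and then $n$ is large, we have $\lambda_*\le\lambda_0\le\lmax$. Put $\lambda_h:=\big((1+\delta)^h\lambda_0\big)\wedge\lmax$, and let $h_*$ be the first index with $\lambda_{h_*}=\lmax$.

Let $P$ be a path in $M^n\setminus[k]$. By Observation~\ref{obs}, the vertices of $P$ in $\cC(\lambda_h)$ form a subpath $P_h$, possibly empty, which is contained in $G(\lambda_h)$. We have $P_{h_*}=P$. Removing $P_h$ from $P_{h+1}$ leaves at most two paths, both in $G(\lambda_{h+1})\setminus\cC(\lambda_h)$. Hence
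\begin{equation}\label{eq:scan}
\LP(M^n\setminus[k])\le\LP\big(G(\lambda_0)\setminus[k]\big)+2\sum_{h<h_*}\LP\big(G(\lambda_{h+1})\setminus\cC(\lambda_h)\big).
\end{equation}

Proposition~\ref{prop:lp} applies to the first term. For the other terms, note that the event $\{\cC(\lambda_h)=A\}$ depends only on edges with an endpoint in $A$. Conditioning on it does not change the law of $G(\lambda_{h+1})\setminus A$. Moreover, by \eqref{eq:giant}, $S(\cC(\lambda_h))\ge(1+\delta)\lambda_{h+1}$ except with probability $C/\lambda_h$. So Proposition~\ref{prop:lp} applies to these terms as well. Outside an event of probability $C\sum_h\lambda_h^{-1}\le Ck^{-\eta}$, the right side of \eqref{eq:scan} is at most $CN\sum_h\lambda_h^{-1}\log\lambda_h\le CNk^{-\eta}\log k$, both sums being over $h\le h_*$. \qed

\section{Distances between the vertices of large weight}\label{sec:fdd}

Let $d_n(i,j)$ be the graph distance between $i$ and $j$ in $F$, divided by $N$.

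\begin{thm}\label{thm:fdd}
There is a random metric $d$ on $\bN=\{1,2,\dots\}$, with law determined by $\bth$, such that $(d_n(i,j))_{i,j\le k}\weakc(d(i,j))_{i,j\le k}$ for every $k$.
\end{thm}

We first show that the levels $\Lambda_{ij}$ converge and that the subtree spanned by $[k]$ is tight. We then compute the law of this subtree and pass to the limit.

\subsection{The levels at which vertices merge}

\begin{prop}\label{prop:levels}
The array $(\Lambda_{ij})_{i\ne j}$ converges, in the sense of finite-dimensional distributions, to a real-valued array $(\Lambda^*_{ij})_{i\ne j}$ whose law is determined by $\bth$. Almost surely, $\inf_{j\ne i}\Lambda_{ij}^*=-\infty$ for every $i$.
\end{prop}

\begin{proof}
Let $\xi_j^*$, $j\ge1$, be independent exponential variables with rates $\theta_j^*$. The law of $\xi_j$ tends to that of $\xi_j^*$ in total variation. So we may couple them, independently over $j$, in such a way that $\pr(\xi_j=\xi_j^*)\to1$ for each $j$.

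Fix $T>0$ and consider the part of the sum \eqref{eq:Y} over any finite set of indices larger than $K$. By \eqref{eq:W}, Doob's inequality and \eqref{eq:sums}, its supremum norm on $[0,T]$ has mean at most
\[
C\big(TK^{1-3\alpha}\big)^{1/2}+CT^2K^{1-3\alpha}.
\]
The same bound holds for the starred variables. Therefore the series
\[
Y^*(s):=\sum_{j\ge1}\theta_j^*\big(\ind\{\xi_j^*\le s\}-\theta_j^*s\big),
\]
which is the process introduced in \cite{AL}, converges uniformly on compact sets in probability, and $Y\to Y^*$ in the same sense. The series converges almost surely along a subsequence, so $Y^*$ is c\`adl\`ag and jumps by $\theta_i^*$ at $\xi_i^*$.

Take two indices, named so that $\xi_i^*<\xi_j^*$. The starred analogue of $\Delta_{ij}$ is $\Delta^*=I-J$, where
\[
I(\lambda):=\inf_{\xi_i^*\le s\le\xi_j^*}\big(Y^*(s)+\lambda(s-\xi_i^*)\big),\qquad J(\lambda):=\inf_{0\le s\le\xi_i^*}\big(Y^*(s)+\lambda(s-\xi_i^*)\big).
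\]
Both functions are finite and concave, hence continuous. The function $J$ is nonincreasing and at most $Y^*(\xi_i^*)-\theta_i^*$. The function $I$ is nondecreasing, tends to $-\infty$ at $-\infty$, and tends to $Y^*(\xi_i^*)$ at $+\infty$ by right-continuity of $Y^*$. Being concave, $I$ is strictly increasing wherever it lies below this last limit. It follows that $\Delta^*$ is nondecreasing, takes both signs, and is strictly increasing near any zero. So it has exactly one zero, which we call $\Lambda_{ij}^*=\Lambda_{ji}^*$.

When $\xi_i=\xi_i^*$ and $\xi_j=\xi_j^*$, we have $|\Delta_{ij}-\Delta^*|\le2\sup_{s\le\xi_j^*}|Y(s)-Y^*(s)|$. Thus, for every $\eps>0$,
\[
\pr\big(\Delta_{ij}(\Lambda_{ij}^*-\eps)<0<\Delta_{ij}(\Lambda_{ij}^*+\eps)\big)\to1 .
\]
By \eqref{eq:Delta}, $\Lambda_{ij}\to\Lambda_{ij}^*$ in probability. This proves the first claim.

Since $\sum_j\theta_j^*=\infty$, the points $\xi_j^*$ are almost surely dense in $(0,\infty)$, by the Borel-Cantelli lemma. Given $i$ and $\lambda$, right-continuity then lets us choose $\xi_j^*>\xi_i^*$ so close to $\xi_i^*$ that $I(\lambda)\ge Y^*(\xi_i^*)-\theta_i^*\ge J(\lambda)$. For this $j$ we have $\Lambda_{ij}^*\le\lambda$.
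\end{proof}

In particular, for every $k$,
\begin{equation}\label{eq:conn}
\lim_{\lambda\to\infty}\limsup_{n\to\infty}\,\pr\big([k]\not\subseteq\cC(\lambda)\big)=0 .
\end{equation}
By \eqref{eq:lmax}, $M^n$ therefore contains $[k]$ with probability tending to one.

\subsection{Tightness of distances and branch points}

\begin{lem}\label{lem:tight}
Fix distinct $i,j,l\in\bN$, and let $b_n\in[n]$ be their median in $F$. Then the sequences $(d_n(i,j))_n$ and $(b_n)_n$ are tight.
\end{lem}

\begin{proof}
For every $k$, the diameter of $M^n$ is at most $(k+1)(1+\LP(M^n\setminus[k]))$. So the first claim follows from Theorem~\ref{thm:net} and \eqref{eq:conn}.

Given $\eps>0$, we can thus fix $\lambda,\ell>0$ such that, for large $n$ and with probability at least $1-\eps$, the paths in $F$ between $i,j,l$ lie in $G(\lambda)$ and have at most $\ell N$ edges. Suppose that this happens and that $b_n>K\ge\max\{i,j,l\}$. Then $b_n$ is joined to $i$, $j$ and $l$ by three edge-disjoint paths in $G(\lambda)$, each with at most $\ell N$ edges. By Lemma~\ref{lem:count}\,(b),
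\[
\pr(b_n>K)\le\eps+C_{\lambda,\ell}\sum_{b>K}\theta_b^3\le\eps+C_{\lambda,\ell}K^{1-3\alpha}.\qedhere
\]
\end{proof}

\subsection{The law of a spanned subtree}
Fix $k\ge2$. Take the smallest subtree of $F$ containing $[k]$, and suppress its vertices of degree two that are not in $[k]$. The result is a labeled tree $\sigma_n$, the \emph{shape}, whose vertices are the elements of $[k]$ and their medians. Each edge $e$ of $\sigma_n$ stands for a path in $F$, and we let $m_n(e)$ be the number of edges on that path.

Fix $\lambda>0$ and a possible shape $\sigma$, with vertex set $B\subset\bN$ and $q$ edges. Take $n$ so large that $B\subseteq[n]$ and $\lambda<N$. Given $m\in\bN^q$, let $H$ be the tree obtained from $\sigma$ by subdividing each edge $e$ into $m(e)$ edges. It has $|m|:=\sum_em(e)$ edges and $|m|-q$ new vertices. We decorate $H$ as follows, with all choices independent of each other and of the graph process.
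\begin{itemize}
\item A vertex $b\in B$ has the label $V_b=b$. A new vertex $x$ has a random label $V_x$, with $\pr(V_x=j)=\theta_j^2/N$ for $j\in[n]$.
\item Each edge has an arrival time uniform on $[0,t_\lambda]$, and hence a level at most $\lambda$.
\end{itemize}
Let $R(x,y)$ be the largest level on the path in $H$ from $x$ to $y$, and set
\begin{equation}\label{eq:p}
p_n(m):=\pr\big(R(x,y)<\Lambda_{V_xV_y}\text{ for all vertices }x\ne y\text{ of }H\big).
\end{equation}
Since $\Lambda_{jj}=-\infty$, the event in \eqref{eq:p} forces the labels to be distinct.

\begin{lem}\label{lem:formula}
Writing $\deg(b)$ for the degree of $b$ in $\sigma$, we have
\begin{equation}\label{eq:formula}
N^{q}\,\pr\big(\sigma_n=\sigma,\ m_n=m,\ [k]\subseteq\cC(\lambda)\big)=\Big(1-\frac\lambda N\Big)^{-|m|}\,p_n(m)\prod_{b\in B}\theta_b^{\deg(b)}.
\end{equation}
\end{lem}

\begin{proof}
By Observation~\ref{obs}, the event on the left occurs if and only if there is an embedding of $H$ into $F$ that fixes $B$ and uses only edges arriving by time $t_\lambda$. There is at most one such embedding, because $F$ is a tree. So the probability equals the expected number of embeddings, which we compute with \eqref{eq:mecke}.

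An injective labeling $(v_x)$ of $H$, together with arrival times in $[0,t_\lambda]^{|m|}$, has intensity
\[
\prod_{b\in B}\theta_b^{\deg(b)}\prod_{x\text{ new}}\theta_{v_x}^2
\]
with respect to Lebesgue measure in the times. By Lemma~\ref{lem:insert}, the added edges all belong to the MST exactly when the inequalities in \eqref{eq:p} hold. Normalizing the labels and times to probability distributions produces the factor $N^{|m|-q}t_\lambda^{|m|}=N^{-q}(1-\lambda/N)^{-|m|}$.
\end{proof}

\begin{lem}\label{lem:p}
For $\ell\in(0,\infty)^q$, the numbers $p_n(\lceil N\ell\rceil)$, with rounding in each coordinate, converge to a limit $p_{\sigma,\lambda}(\ell)$ that depends on the weights only through $\bth$.
\end{lem}

\begin{proof}
Write $m=\lceil N\ell\rceil$. Fix $K_0\ge\max B$ with $S([K_0])\ge\lambda+1$ for all large $n$. Let $K\ge K_0$, and call a vertex of $H$ \emph{heavy} if its label is at most $K$. Let $p_n^K$ be the probability that the inequality in \eqref{eq:p} holds for all pairs of heavy vertices.

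\smallskip\noindent\emph{Step 1: $p_n^K$ converges.}
Along the path that replaces an edge $e$ of $\sigma$, the label $j$ occurs at each vertex with probability $\theta_j^2/N$. So the positions of the labels $j\le K$, divided by $N$, converge jointly to independent Poisson processes on $[0,\ell(e)]$ with rates $(\theta_j^*)^2$. The heavy vertices therefore cut $H$ into segments whose number and rescaled lengths converge in law, the limiting lengths being positive.

Given the labels, the largest levels on the different segments are independent. On a segment with $r$ edges, where $r/N\to a>0$, the largest level is at most $\lambda-y$ with probability
\[
(t_{\lambda-y}/t_\lambda)^{r}=\Big(1+\frac{y}{N-\lambda}\Big)^{-r}\to e^{-ay},\qquad y\ge0 .
\]
All these variables are independent of $(\Lambda_{ij})_{i,j\le K}$, which converges by Proposition~\ref{prop:levels}. The event defining $p_n^K$ says that the heavy labels are distinct and that finitely many strict inequalities hold between segment maxima and the $\Lambda_{ij}$. In the limit the maxima have no atoms, so ties have probability zero. Hence $p_n^K$ converges, and its limit depends on the weights only through $\bth$.

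\smallskip\noindent\emph{Step 2: the other vertices are negligible.}
For $i\ne j$, write $i\sim j$ if $G(\lambda)$ contains a path from $i$ to $j$ with no interior vertex in $[K_0]$. By Lemma~\ref{lem:count}\,(a), $\pr(i\sim j)\le\theta_i\theta_j$.

Suppose that the inequality in \eqref{eq:p} fails for a pair $x,y$ with $V_x>K$. Then $x$ is new, and $V_x$ and $V_y$ lie in one component of $G(\lambda)$. Follow a path from $V_x$ to $V_y$, stopping early if it meets $[K_0]$. We find that either $V_x\sim i$ for some $i\le K_0$, or $y$ is new and $V_x\sim V_y$, or $y$ is new and $V_x=V_y$. A union bound over the new vertices gives
\[
0\le p_n^K-p_n(m)\le\frac{|m|}{N}\sum_{j>K}\theta_j^3\sum_{i\le K_0}\theta_i+\frac{|m|^2}{N^2}\Big(\sum_{j>K}\theta_j^3\sum_i\theta_i^3+\sum_{j>K}\theta_j^4\Big)\le C_{K_0,\ell}\,K^{1-3\alpha}.
\]
Letting $n\to\infty$ and then $K\to\infty$ completes the proof.
\end{proof}

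\subsection{Proof of Theorem~\ref{thm:fdd}}
Put $m=\lceil N\ell\rceil$ in \eqref{eq:formula}. By Lemma~\ref{lem:p}, both sides converge to
\begin{equation}\label{eq:density}
f_{\sigma,\lambda}(\ell):=e^{\lambda|\ell|}\,p_{\sigma,\lambda}(\ell)\prod_{b\in B}(\theta_b^*)^{\deg(b)},
\end{equation}
and they stay bounded when $\ell$ is bounded. Let $\chi\ge0$ be continuous with compact support in $[0,\infty)^q$. Dominated convergence gives
\[
\E\big[\chi(m_n/N);\ \sigma_n=\sigma,\ [k]\subseteq\cC(\lambda)\big]\to\int\chi(\ell)f_{\sigma,\lambda}(\ell)\,d\ell .
\]
The left side of \eqref{eq:formula} increases with $\lambda$, so $f_{\sigma,\lambda}$ increases to a function $f_\sigma$ as $\lambda\to\infty$. By \eqref{eq:conn},
\[
\E\big[\chi(m_n/N);\ \sigma_n=\sigma\big]\to\int\chi(\ell)f_\sigma(\ell)\,d\ell .
\]

The pair $(\sigma_n,m_n/N)$ is tight by Lemma~\ref{lem:tight}. So it converges in distribution. The limiting lengths have a density and are therefore positive. The distances $d_n(i,j)$, $i,j\le k$, are sums of these lengths along paths of $\sigma_n$, so they converge to a random metric on $[k]$. These limit laws are consistent in $k$, and Kolmogorov's extension theorem provides $d$. \qed

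\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:couple}, we may work with $M^n$. We define
\[
\mst:=\text{the completion of }(\bN,d).
\]
Its law is determined by $\bth$. We will repeatedly use the portmanteau theorem in the following form. If a closed condition on $(d_n(i,j))_{i,j\le K}$ holds with probability at least $p-o(1)$, then it holds for $d$ with probability at least $p$.

\subsection{Existence of the scaling limit}\label{sec:exist}
We approximate the tree by finitely many of its points, as in \cite{CRT3}. By Theorem~\ref{thm:net} and \eqref{eq:conn}, there are numbers $\rho_k=Ck^{-\eta}\log k$ such that, for large $k$,
\begin{equation}\label{eq:net}
\liminf_{n\to\infty}\,\pr\big([k]\text{ is a $\rho_k$-net of }N^{-1}\cdot M^n\big)\ge1-Ck^{-\eta}.
\end{equation}
Here a $\rho$-net is a subset that comes within distance $\rho$ of every point. For each $K$, the condition $\max_{j\le K}d_n(j,[k])\le\rho_k$ is closed. Passing to the limit in $n$ and then in $K$, we see that $[k]$ is a $\rho_k$-net of $\mst$ with probability at least $1-Ck^{-\eta}$. By the Borel-Cantelli lemma, almost surely,
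\begin{equation}\label{eq:asnet}
[k]\text{ is a $\rho_k$-net of $\mst$ for all large $k$ of the form $2^h$.}
\end{equation}

So $\mst$ is compact, and it is the almost sure GH limit of $([k],d)$. Theorem~\ref{thm:fdd} gives $([k],d_n)\weakc([k],d)$ for each $k$. With \eqref{eq:net} and the criterion in Section~\ref{sec:trees}, this yields $N^{-1}\cdot M^n\weakc\mst$. The limit is an $\bR$-tree because the compact $\bR$-trees form a closed set.

\subsection{The degrees of points in $\mst$}
We show that the points of degree at least three are exactly the elements of $\bN$, and that they are all hubs. This proves (a).

Fix distinct $i,j,l\in\bN$. The condition that some $b\le K$ satisfies $d_n(y,z)=d_n(y,b)+d_n(b,z)$ for all distinct $y,z\in\{i,j,l\}$ is closed. By Lemma~\ref{lem:tight}, the median of $i,j,l$ in $\mst$ is therefore almost surely in $\bN$. Now suppose that $x$ has degree at least three. As $\bN$ is dense, we can choose $i,j,l$ in different components of $\mst\setminus\{x\}$. Their median is $x$, so $x\in\bN$.

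Next fix $i\in\bN$, $r\ge2$ and a level $\lambda<0$. Let $X$ be the number of edges of $G(\lambda)$ from $i$ to the components of $G(\lambda)\setminus\{i\}$ that meet $[K]$. Given $G(\lambda)\setminus\{i\}$, the variable $X$ is Poisson with some mean $\mu$. By the Markov and Jensen inequalities,
\[
\pr(X<r)\le2^r\,\E\,2^{-X}=2^r\,\E\,e^{-\mu/2}\le2^r\,\pr(X=0)^{1/2}.
\]
Now $X=0$ if and only if $\Lambda_{ij}>\lambda$ for all $j\in[K]\setminus\{i\}$. So Proposition~\ref{prop:levels} gives $\lim_K\limsup_n\pr(X<r)=0$. Also, by Lemma~\ref{lem:count}\,(a) with $A=\emptyset$, the vertex $i$ lies on a cycle of $G(\lambda)$ with probability at most $C/|\lambda|$.

Suppose that $X\ge r$ and that there is no such cycle. Then there are $j_1,\dots,j_r\in[K]$ that are connected to $i$ in $G(\lambda)$ and lie in different components of $G(\lambda)\setminus\{i\}$. The path in $F$ between two of them stays in $G(\lambda)$, so it passes through $i$. That is,
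\[
d_n(j_a,j_b)=d_n(j_a,i)+d_n(i,j_b)\qquad\text{for all }a\ne b .
\]
The existence of such points in $[K]\setminus\{i\}$ is a closed condition, and for $d$ it implies that $i$ has degree at least $r$. Letting $n\to\infty$, then $K\to\infty$, and then $\lambda\to-\infty$, we conclude that $i$ almost surely has degree at least $r$. Since $r$ is arbitrary, $i$ is a hub.

\subsection{Leaves and hubs of $\mst$}
The set of hubs is $\bN$, which is dense by construction. Fix $i\in\bN$. For each component $U$ of $\mst\setminus\{i\}$, the set $U\cup\{i\}$ is compact, and a point $x_U$ in it that is farthest from $i$ is a leaf. For $U\ne U'$ we have $d(x_U,x_{U'})=d(x_U,i)+d(i,x_{U'})$. There are infinitely many components, so compactness forces $\inf_Ud(x_U,i)=0$. Thus every hub is a limit of leaves, and (b) follows.

\subsection{The upper Minkowski dimension}
By \eqref{eq:asnet}, almost surely $\cN(\mst,\rho_k)\le k$ for all large $k=2^h$. Since $\cN(\mst,r)$ is monotone in $r$, it follows that
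\begin{equation}\label{eq:cover}
\cN(\mst,r)\le C\big(r^{-1}\log(1/r)\big)^{1/\eta}\qquad\text{for all small }r .
\end{equation}
So the upper Minkowski dimension is at most $1/\eta$.

\subsection{The lower Minkowski dimension}
As in \cite[Section 7.5]{BS}, we show that most heavy vertices are far from each other. Fix $\eps\in(0,1)$, let $k$ be large, and put $\lambda:=k^{\eta+\eps}$. Call $j\in[k]$ \emph{bad} if $j\notin\cC(\lambda)$, or if $G(\lambda)$ contains a path with at most $N/\lambda$ edges from $j$ to another vertex of $[k]$. Use \eqref{eq:member}, Lemma~\ref{lem:count}\,(b) with $\ell=1/\lambda$, and \eqref{eq:theta}. For large $n$, the expected number of bad vertices is at most
\[
\frac{Ck}{\lambda}+k\exp\big(-ck^{\eps\alpha/\eta}\big)+\frac{C}{\lambda}\Big(\sum_{j\le k}\theta_j\Big)^2\le C_\eps k^{1-\eps},
\]
where the last step uses \eqref{eq:sums} and $2-2\alpha=1+\eta$.

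The path in $F$ between two vertices of $[k]$ that are not bad lies in $G(\lambda)$, so it has more than $N/\lambda$ edges. By Markov's inequality, with probability at least $1-C_\eps k^{-\eps}$, the set $[k]$ contains at least $k/2$ points whose mutual $d_n$-distances are at least $1/\lambda$. This condition is closed, so it passes to $d$. By the Borel-Cantelli lemma, almost surely,
\[
\cN\big(\mst,k^{-\eta-\eps}/3\big)\ge k/2\qquad\text{for all large }k=2^h .
\]
By monotonicity, the lower Minkowski dimension is at least $1/(\eta+\eps)$. Letting $\eps\downarrow0$ along a sequence proves (c) and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Discussion}\label{sec:disc}

The proof gives some information beyond Theorem~\ref{thm:main}. The hubs of $\mst$ are exactly the limits of the vertices $1,2,\dots$. The subtree spanned by finitely many of them has the density $f_\sigma=\lim_{\lambda\to\infty}f_{\sigma,\lambda}$ given by \eqref{eq:density}. The covering bound \eqref{eq:cover} has only a logarithmic correction.

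Heavy tails are essential to the method. Lemmas~\ref{lem:tight} and~\ref{lem:p} both use that $\sum_j\theta_j^3$ is carried by its first few terms, which is why macroscopic branching occurs only at heavy vertices. This fails for $\tau>4$, so the argument does not reprove the result of \cite{ABGM} for the complete graph.

Finally, it is conjectured in \cite[Section 8]{BS} that the convergence also holds in the Gromov-Hausdorff-Prokhorov topology when the MST carries the uniform measure on its vertices. We do not address that conjecture, since our estimates concern only the metric.

\appendix
\section{Proof of Lemma~\ref{lem:queue}}\label{sec:app}

We use the time parameter $t$ and write $\theta(B)=\sum_{j\in B}\theta_j$. A \emph{history} is a sequence of $n-1$ mergers leading from singletons to $[n]$, in which the blocks $B_r$ and $B_r'$ merge at time $t_r$, with $0<t_1<\dots<t_{n-1}$. The graph process follows a given history if and only if, for each $r$, the first edge between $B_r$ and $B_r'$ arrives at time $t_r$. These conditions concern disjoint sets of pairs. So the history has density
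\begin{equation}\label{eq:history}
\prod_r\theta(B_r)\theta(B_r')\,\exp\big(-t_r\theta(B_r)\theta(B_r')\big).
\end{equation}

We now turn to the queue. Given a history, choose for each $r$ which of the two blocks comes first, and call it $B_r$. Choose also $a>0$, and put
\begin{equation}\label{eq:xi}
\xi_j:=a+\sum_{r:\,j\in B_r'}t_r\,\theta(B_r).
\end{equation}
Then the first arrival is at time $a$, and $\min_{B_r'}\xi=\min_{B_r}\xi+t_r\theta(B_r)$.

We claim that the queue with these arrival times follows the given history. Assume inductively that $B_r$ and $B_r'$, each served in isolation, undergo the prescribed mergers. For $t=t_r$, the customers in $B_r$ form one busy period, which ends just as the first customer of $B_r'$ arrives. For $t<t_r$ they finish strictly earlier. So the two groups do not interact for $t<t_r$, and they merge at $t=t_r$. This proves the claim. In particular, $\xi$ determines the history, the orders and $a$.

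Every customer except the earliest one is the first of exactly one block $B_r'$. Listing them by decreasing $r$ shows that the linear map $(a,t_1,\dots,t_{n-1})\mapsto\xi$ is triangular, with Jacobian $\prod_r\theta(B_r)$. The density of the exponential variables at the point \eqref{eq:xi} is
\[
\prod_j\theta_j\cdot\exp\Big(-a\,\theta([n])-\sum_rt_r\theta(B_r)\theta(B_r')\Big).
\]
Multiply by the Jacobian, integrate over $a$, and sum over the $2^{n-1}$ choices of orders. The result is
\[
\frac{\prod_j\theta_j\,\prod_r\theta(B_r\cup B_r')}{\theta([n])}\,\exp\Big(-\sum_rt_r\theta(B_r)\theta(B_r')\Big).
\]
The prefactor is the product of $\theta(B)$ over all blocks $B\ne[n]$ that occur in the history. So this expression equals \eqref{eq:history}. Since \eqref{eq:history} has total mass one, the points \eqref{eq:xi} account for almost all outcomes of the queue, and the two processes have the same law. \qed

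\begin{thebibliography}{99}

\bibitem{A-short} L. Addario-Berry, \emph{Most trees are short and fat}, Probab. Theory Related Fields \textbf{173} (2019), 1--26.

\bibitem{ABGM} L. Addario-Berry, N. Broutin, C. Goldschmidt, and G. Miermont, \emph{The scaling limit of the minimum spanning tree of the complete graph}, Ann. Probab. \textbf{45} (2017), 3075--3144.

\bibitem{ABR} L. Addario-Berry, N. Broutin, and B. Reed, \emph{Critical random graphs and the structure of a minimum spanning tree}, Random Structures Algorithms \textbf{35} (2009), 323--347.

\bibitem{AS} L. Addario-Berry and S. Sen, \emph{Geometry of the minimal spanning tree of a random $3$-regular graph}, Probab. Theory Related Fields \textbf{180} (2021), 553--620.

\bibitem{CRT3} D. Aldous, \emph{The continuum random tree III}, Ann. Probab. \textbf{21} (1993), 248--289.

\bibitem{Aldous} D. Aldous, \emph{Brownian excursions, critical random graphs and the multiplicative coalescent}, Ann. Probab. \textbf{25} (1997), 812--854.

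\bibitem{AL} D. Aldous and V. Limic, \emph{The entrance boundary of the multiplicative coalescent}, Electron. J. Probab. \textbf{3} (1998), no.~3.

\bibitem{BDHS} S. Bhamidi, S. Dhara, R. van der Hofstad, and S. Sen, \emph{Global lower mass-bound for critical configuration models in the heavy-tailed regime}, arXiv:2005.02566.

\bibitem{BHS} S. Bhamidi, R. van der Hofstad, and S. Sen, \emph{The multiplicative coalescent, inhomogeneous continuum random trees, and new universality classes for critical random graphs}, Probab. Theory Related Fields \textbf{170} (2018), 387--474.

\bibitem{BS} S. Bhamidi and S. Sen, \emph{Geometry of the minimal spanning tree in the heavy-tailed regime: new universality classes}, Probab. Theory Related Fields \textbf{188} (2024), 729--804; arXiv:2009.10696.

\bibitem{Bill} P. Billingsley, \emph{Convergence of probability measures}, 2nd ed., Wiley, 1999.

\bibitem{BBCHS} L. A. Braunstein, S. V. Buldyrev, R. Cohen, S. Havlin, and H. E. Stanley, \emph{Optimal paths in disordered complex networks}, Phys. Rev. Lett. \textbf{91} (2003), 168701.

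\bibitem{BDW} N. Broutin, T. Duquesne, and M. Wang, \emph{Limits of multiplicative inhomogeneous random graphs and L\'evy trees: the continuum graphs}, arXiv:1804.05871.

\bibitem{BM1} N. Broutin and J.-F. Marckert, \emph{A new encoding of coalescent processes: applications to the additive and multiplicative cases}, Probab. Theory Related Fields \textbf{166} (2016), 515--552.

\bibitem{BM2} N. Broutin and J.-F. Marckert, \emph{Convex minorant trees associated with Brownian paths and the continuum limit of the minimum spanning tree}, arXiv:2307.12260.

\bibitem{EPW} S. N. Evans, J. Pitman, and A. Winter, \emph{Rayleigh processes, real trees, and root growth with re-grafting}, Probab. Theory Related Fields \textbf{134} (2006), 81--126.

\bibitem{Janson} S. Janson, \emph{Asymptotic equivalence and contiguity of some random graphs}, Random Structures Algorithms \textbf{36} (2010), 26--45.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2017.

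\bibitem{Limic} V. Limic, \emph{The eternal multiplicative coalescent encoding via excursions of L\'evy-type processes}, Bernoulli \textbf{25} (2019), 2479--2507.

\bibitem{Luczak} T. {\L}uczak, \emph{Component behavior near the critical point of the random graph process}, Random Structures Algorithms \textbf{1} (1990), 287--310.

\bibitem{Mak} L. Makowiec, \emph{Fixed forests in the minimum spanning tree and cubic volume growth}, arXiv:2608.10654.

\bibitem{MR} J. B. Martin and B. R\'ath, \emph{Rigid representations of the multiplicative coalescent with linear deletion}, Electron. J. Probab. \textbf{22} (2017); arXiv:1610.00891.

\end{thebibliography}

\end{document}
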